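\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
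\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title[Class-preserving endomorphisms of Chevalley groups]{Class-preserving endomorphisms of Chevalley groups over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every class-preserving endomorphism of $G(R)$ is inner, where $R$ is any commutative ring and $G$ is any simple Chevalley--Demazure group scheme other than $\PGL_2$. This settles the case of Chevalley groups over rings in a conjecture of Kunyavski\u\i. The same holds for $\PGL_2$, and for all elementary subgroups, if $R$ is reduced or $2$ is not a zero divisor. We give counterexamples for $\PGL_2$, for elementary adjoint groups in characteristic $2$, and for non-split groups over fields.
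\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\Gamma$ be a group. An endomorphism $\vp$ of $\Gamma$ is \textit{class-preserving} if $\vp(g)$ is conjugate to $g$ for every $g \in \Gamma$, and $\Gamma$ is \textit{Sha-rigid} if every such endomorphism is inner. The name refers to Ono's Shafarevich--Tate set, which consists of the classes in $H^1(\Gamma,\Gamma)$ that vanish on every cyclic subgroup and is trivial exactly when $\Gamma$ is Sha-rigid; see \cite{Ono} and \cite[\S 1]{Kun}. We write $\Out_c(\Gamma)$ for the group of class-preserving automorphisms modulo inner ones. Burnside \cite{Bur} found finite groups with $\Out_c(\Gamma) \neq 1$. On the other hand, finite simple groups are Sha-rigid \cite{FS}, as are $\SL_n$ and $\GL_n$ over Euclidean domains \cite{Wad1}, \cite{Wad2}.\smallskip

Kunyavski\u\i\ conjectured in \cite[\S 2.3]{Kun} that Sha-rigidity holds for the points of a split simple group over a sufficiently large field or a ``good'' ring. These are parts (i) and (ii) of his conjecture. Parts (iii) and (iv) predict the same, over sufficiently large fields, for isotropic groups and for anisotropic groups split by a quadratic extension.\smallskip

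Bunina and Kunyavski\u\i\ \cite{BK} treated Chevalley groups of rank at least $2$ over local rings, with $2$ or $3$ inverted for certain root systems. Their proof has a gap, which is explained in \cite[\S 1]{BKT}: it needs a classification of injective endomorphisms, where only automorphisms had been classified. Over general rings the best result known to us is that of Bunina, Kirakosyan, and Treskunov \cite{BKT}. It covers adjoint groups and their elementary subgroups in types $\mathrm A_1$, $\mathrm A_2$, $\mathrm B_2$ when $2$ is invertible and in type $\mathrm G_2$ when $6$ is invertible; for the full group $\PGL_2(R)$ it also assumes that the elementary subgroup is normal. These authors expect an extension to all root systems. Three problems therefore remain.
\begin{enumerate}[label=(\alph*)]
\item\label{q:a} Are Chevalley groups of all ranks and isogeny types Sha-rigid, and which rings are ``good''?
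\item\label{q:b} Is the answer the same for their elementary subgroups?
\item\label{q:c} Does rigidity persist for groups which are not split?
\end{enumerate}

Let $G$ be a split semisimple group scheme over $\bZ$ with irreducible root system. The answer to \ref{q:a} is that, with one exception for $G$, every ring is good.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro-1}
If $G \not\cong \PGL_2$, then $G(R)$ is Sha-rigid for every commutative ring $R$.
\end{theorem}

Let $E(R) \subset G(R)$ be the elementary subgroup, let $\ov G$ be the adjoint quotient of $G$, and let $\mu$ be the kernel of the universal cover of $G$. We will call a ring \textit{$2$-reduced} if it has no nonzero element $a$ with $2a = a^2 = 0$. Reduced rings are $2$-reduced, and so are rings in which $2$ is not a zero divisor.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro-2}
Suppose that $G \not\cong \PGL_2$ or that $R$ is $2$-reduced, and let $\Gamma$ be a group with $E(R) \subset \Gamma \subset G(R)$.
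\begin{enumerate}
\item Every class-preserving endomorphism of $\Gamma$ is an automorphism induced by an element of $\ov G(R)$, and $\Out_c(\Gamma)$ is killed by $2$.
\item If $\mu$ has odd order or $R$ is $2$-reduced, then $\Gamma$ is Sha-rigid.
\end{enumerate}
\end{theorem}

The restrictions at the prime $2$ cannot be dropped, and the answers to \ref{q:b} and \ref{q:c} are negative in general.

\begin{theorem}[Propositions~\ref{prop:pgl2}, \ref{prop:elementary}, and \ref{prop:nonsplit}]\label{thm:intro-3}
Each of the following groups has a class-preserving automorphism which is not inner.
\begin{enumerate}
\item $\PGL_2(R)$, where $R = \bF_2[t] + \eps\bF_2(t)$ and $\eps^2 = 0$.
\item $E(k[\eps]/(\eps^2))$, where $G$ is adjoint of type $\mathrm A_{4m+1}$ ($m \geq 1$) or $\mathrm E_7$ and $k$ is any field of characteristic $2$.
\item $\SL_m(D)$ for every $m \geq 1$, where $D$ is a quaternion division algebra over a suitable field $K$. One may take $K$ to contain any given field of characteristic $0$.
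\end{enumerate}
\end{theorem}

The last example disproves parts (iii) and (iv) of the conjecture if the largeness of a field is measured by its cardinality. We do not compute $\Out_c(E(R))$ in every case left open by Theorem~\ref{thm:intro-2}, and we do not consider the remaining two parts of the conjecture, on lattice-like subgroups and Kac--Moody groups.

\subsection{Outline of the proof}

The proof uses no classification of automorphisms or endomorphisms. Suppose that $G$ has rank at least $2$, and work at first over a local ring. A long root element and the corresponding long root vector have the same schematic stabilizer in $\ov G$, so their orbits are in equivariant bijection. In Section~\ref{s:root} we show that this bijection turns group relations into Lie algebra relations in every characteristic.\smallskip

In Section~\ref{s:pointwise} we apply this to the images of the long root elements under a class-preserving endomorphism $\vp$. The resulting vectors determine a maximal torus, and it follows that $\vp$ is conjugate to the composite of a ring homomorphism and a diagram automorphism. The Steinberg section shows that both of these are trivial. Thus $\vp$ is conjugation by some $c \in \ov G(R)$.\smallskip

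In Section~\ref{s:inner} we test $c$ on one regular unipotent element $u$. Kunyavski\u\i\ suggested using unipotent classes for this purpose over fields, and the centralizer of $u$ is computed directly in low rank in \cite{BKT}. We control it in general by Cotner's theorem \cite{Cot1} on flatness of regular centralizers. When $G$ is not simply connected, $c$ need only fix a lift of $u$ up to an element of $\mu(R)$, a phenomenon studied over fields in \cite{Cot2}. We account for it by an explicit torus element. The counterexamples are in Section~\ref{s:counter}.

\subsection{Notation and conventions}

All rings are commutative and unital. We write $(g,h) = ghg^{-1}h^{-1}$.\smallskip

We fix a pinning of $G$, with maximal torus $T$, root system $\Phi$, Weyl group $W$, simple roots $\al_1,\dots,\al_\ell$, and fundamental weights $\varpi_1,\dots,\varpi_\ell$. The universal cover and adjoint quotient are $\wt G \to G \to \ov G$, their maximal tori are $\wt T$ and $\ov T$, and $Z$ is the schematic center of $\wt G$. The action of $\ov G$ on $\wt G$ and $G$ is written as conjugation. If $\Phi$ is simply laced, all roots are long. ``Type C'' means $\mathrm C_\ell$ with $\ell \geq 2$, and it includes $\mathrm B_2$.\smallskip

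We use the same notation $x_\al\colon \bG_a \to U_\al$ for a Chevalley system in each of the three groups, and we put $n_\al = x_\al(1)x_{-\al}(-1)x_\al(1)$. The elements $x_\al(r)$, $r \in R$, generate subgroups $\wt E(R)$, $E(R)$, and $\ov E(R)$. Points over $\bZ$ are regarded as points over any ring without change of notation. For a cocharacter $\lambda$ of $\ov G$, the associated parabolic subgroup is $P(\lambda)$, so that $P(\lambda) \cap P(-\lambda)$ is the centralizer of $\lambda$.

\section{Preliminaries}

\subsection{Elementary subgroups}

For every ring $R$ we have $\wt T(R) \subset \wt E(R)$. Moreover $\wt E(\bZ) = \wt G(\bZ)$, and this group acts transitively on the Borel subgroups of $\wt G_\bQ$; see \cite[\S 8]{SteLec}. If $\ell \geq 2$, then $E(R)$ is normal in $G(R)$ by Taddei's theorem \cite{Tad}.\smallskip

Let $\al$ be a long root and let $\beta \neq \pm\al$ be a root, so that $\langle\beta,\al^\vee\rangle \in \{0,\pm1\}$. If $\langle\beta,\al^\vee\rangle \geq 0$, then $U_\al$ and $U_\beta$ commute. If $\langle\beta,\al^\vee\rangle = -1$, then
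\begin{equation}\label{eq:comm}
(x_\al(s),x_\beta(r)) =
\begin{cases}
x_{\al+\beta}(\pm sr) & \beta \text{ long},\\
x_{\al+\beta}(\pm sr)\,x_{\al+2\beta}(\pm sr^2) & \beta \text{ short},\ \Phi \neq \mathrm G_2,\\
x_{\al+\beta}(\pm sr)\,x_{\al+2\beta}(\pm sr^2)\,y & \beta \text{ short},\ \Phi = \mathrm G_2,
\end{cases}
\end{equation}
where $y \in U_{\al+3\beta}U_{2\al+3\beta}$ is a product of long root elements. The root $\al+\beta$ is $W$-conjugate to $\beta$. The root $\al+2\beta$ is long in the second case and short in the third.

\subsection{The Steinberg section}

Split $\{1,\dots,\ell\}$ into subsets $I_+$ and $I_-$, each indexing mutually orthogonal simple roots. Define $s\colon \bA^\ell_\bZ \to \wt G$ by
\[
s(a) = \prod_{i \in I_+} x_{\al_i}(a_i)n_{\al_i} \prod_{i \in I_-} x_{\al_i}(a_i)n_{\al_i}.
\]
Note that $s(R^\ell) \subset \wt E(R)$. Let $\chi_i \in \bZ[\wt G]$ be the character of the Weyl module of highest weight $\varpi_i$, and let $\chi = (\chi_1,\dots,\chi_\ell)$. The $\chi_i$ are $\ov G$-invariant, and $\chi_i(zg) = \varpi_i(z)\chi_i(g)$ for $z \in Z$.

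\begin{lemma}\label{lem:section}
The morphism $\chi \circ s$ is an automorphism of $\bA^\ell_\bZ$, and every geometric point in the image of $s$ is regular.
\end{lemma}

\begin{proof}
Over an algebraically closed field the $\chi_i$ freely generate the ring of class functions, and both claims are in \cite[Thms.\ 1.4, 6.1, 7.9]{SteReg}. The fibral isomorphism criterion \cite[IV\textsubscript{4}, 17.9.5]{EGA} then gives the first claim over $\bZ$.
\end{proof}

\subsection{\texorpdfstring{$2$}{2}-reduced rings}

\begin{lemma}\label{lem:2red}
Let $R$ be $2$-reduced. Then every localization of $R$ is $2$-reduced, and $R$ embeds in a product of local rings $A$, each of which is a field or contains $1/2$. For such $A$ we have $\mu_2(A) = \{\pm1\}$.
\end{lemma}

\begin{proof}
The first claim follows by clearing denominators. Suppose that $a \neq 0$ lies in the kernel of $R \to R[1/2] \times R_{\mathrm{red}}$. After multiplying by a power of $2$ we may assume $2a = 0$. The last nonzero power of $a$ then contradicts the hypothesis. So this map is injective, which gives the second claim. If $1/2 \in A$ and $\zeta^2 = 1$, then one of $\zeta \pm 1$ is a unit and the other vanishes.
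\end{proof}

\section{Long root elements over a local ring}\label{s:root}

In this section $\ell \geq 2$, and $A$ is a local ring with maximal ideal $\fm$. A vector in a free $A$-module is \textit{unimodular} if it is nonzero modulo $\fm$.

\subsection{Stabilizers}

Let $\fg = \Lie\wt G$, with Chevalley vectors $e_\al$ and $h_\al = [e_\al,e_{-\al}]$. The group scheme $\ov G$ acts faithfully on $\fg$ by \cite[Prop.\ 3.3.8]{Con}. The Killing form divided by twice the dual Coxeter number is an invariant symmetric form $\kappa\colon \fg \times \fg \to \bZ$, and $\kappa(e_\al,e_{-\al}) = 1$ for long $\al$; see \cite[\S 5]{GN}.\smallskip

Let $\al$ be long. Then $\al^\vee$ defines a grading $\fg = \bigoplus_{i=-2}^2 \fg_i$ with $\fg_{\pm2} = \bZ e_{\pm\al}$, and $\ad e_{\pm\al}$ are mutually inverse bijections between $\fg_{-1}$ and $\fg_1$. We keep this notation after base change. For $X \in \fg_A$ define an endomorphism $F(X)$ of $\fg_A$ by
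\[
F(X)v = v + [X,v] - \kappa(X,v)X.
\]
Checking on each $\fg_i$ shows that $x_\al(t)$ acts on $\fg_A$ as $F(te_\al)$. We also have
\begin{equation}\label{eq:extremal}
[e_\al,[N,v]] = -\kappa(e_\al,v)N - \kappa(N,v)e_\al \qquad (N \in \fg_1 \oplus \fg_2,\ v \in \fg).
\end{equation}
Indeed, for $v = e_{-\al}$ the left side is $[N,h_\al]$, which equals the right side. For $N \in \fg_1$ and $v \in \fg_{-1}$ the left side lies in $\fg_2$, and its pairing with $e_{-\al}$ is $-\kappa([N,v],h_\al) = -\kappa(N,v)$. In all other degrees both sides vanish. Such identities are familiar from the theory of extremal elements \cite{CSUW}.\smallskip

By a \textit{root vector} we mean an element of the orbit $\ov G(A)e_\al \subset \fg_A$. This orbit contains $ue_\beta$ for all long $\beta$ and all $u \in A^\times$.

\begin{lemma}\label{lem:stab}
Let $\al$ be long and let $P = P(\al^\vee)$.
\begin{enumerate}
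\item\label{it:line} The schematic stabilizer of the line $\bZ e_\al$ is $P$, and $\ov G/P \to \bP(\fg)$ is a closed embedding. A unimodular vector of $\fg_A$ which lies in the affine cone over $\ov G/P$ is a root vector.
\item\label{it:same} For $h \in \ov G(A)$, the following are equivalent: $h$ fixes $e_\al$; $h$ fixes $x_\al(1) \in \wt G(A)$; $h$ fixes $x_\al(1) \in \ov G(A)$.
\item\label{it:pair} If $X,Y$ are root vectors with $\kappa(X,Y) = 1$, then $(X,Y) = (he_\al,he_{-\al})$ for some $h \in \ov G(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $P$ preserves $\fg_2$. If $\langle\beta,\al^\vee\rangle < 0$, then $[e_\beta,e_\al]$ is $\pm e_{\al+\beta}$ or $-h_\al$. Since $\wt G$ is simply connected, it is nonzero in every characteristic. Thus over an algebraically closed field the stabilizer of the line has the same Lie algebra as $P$, and its points form a parabolic subgroup with the same root groups as $P$. So every nonempty geometric fiber of $\ov G/P \to \bP(\fg)$ is a reduced point. This morphism is therefore a proper monomorphism, hence a closed embedding. The last claim follows because $\ov G(A) \to (\ov G/P)(A)$ is surjective, translates of the open cell being a cover of $\ov G/P$.\smallskip

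(2) The group $P$ normalizes $U_\al$ and acts on it by the character through which it acts on $e_\al$. By (1), it remains to show that if $h$ fixes $x_\al(1) \in \ov G(A)$, then $h$ preserves $Ae_\al$.

Suppose that $\Phi$ is not of type C. Then $\al = \beta+\gamma$ for long roots $\beta,\gamma$, so $[h_\beta,e_\al] = e_\al$ and $[e_\beta,e_\gamma] = \pm e_\al$. The image of $F(e_\al) - 1$ is therefore the subalgebra $Ah_\al \oplus \fg_1 \oplus Ae_\al$. Its derived algebra is $\fg_1 \oplus Ae_\al$, and its second derived algebra is $Ae_\al$. All three are preserved by $h$.

In type C, work in the standard representation, where $x_\al(1) = 1+e_\al$ and $e_\al$ is an off-diagonal matrix unit. We have $1 + he_\al h^{-1} = \zeta(1+e_\al)$ for some $\zeta \in \mu_2(A)$. All $2 \times 2$ minors of $he_\al h^{-1}$ vanish, while $\zeta - 1 + \zeta e_\al$ has a minor $\pm\zeta(\zeta-1)$. So $\zeta = 1$ and $h$ fixes $e_\al$.\smallskip

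(3) We may assume $X = e_\al$. By the Bruhat decomposition, the line spanned by $Y$ modulo $\fm$ lies in the $P$-orbit of the line spanned by $e_\beta$ for some long $\beta$. The condition on $\kappa$ forces $\beta = -\al$. So $AY$ is an $A$-point of the open cell, on which the unipotent radical of $P$ acts simply transitively. This radical fixes $e_\al$, so we may assume $Y \in Ae_{-\al}$, and then $Y = e_{-\al}$.
\end{proof}

By Lemma~\ref{lem:stab}(\ref{it:same}), the rule $\exp(he_\al) = hx_\al(1)h^{-1}$ defines a $\ov G(A)$-equivariant bijection from the set of root vectors to the conjugacy class of $x_\al(1)$ in $\ov G(A)$. We have $\exp(ue_\beta) = x_\beta(u)$ and $\exp(-X) = \exp(X)^{-1}$, and $\exp(X)$ acts on $\fg_A$ as $F(X)$.\smallskip

In the situation of Lemma~\ref{lem:stab}(\ref{it:pair}), put $\lambda_{X,Y} = h\al^\vee h^{-1}$. By Lemma~\ref{lem:stab}(\ref{it:line}), the common stabilizer of the lines $AX$ and $AY$ is the centralizer of $\lambda_{X,Y}$. In particular, $\lambda_{X,Y}$ depends only on these two lines.

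\begin{cor}\label{cor:centralizer}
An element of $\ov G(A)$ which preserves $Ae_\al$ for every long root $\al$ lies in $\ov T(A)$. For every ring $R$, the centralizer of $\ov E(\bZ)$ in $\ov G(R)$ is trivial.
\end{cor}

\begin{proof}
An element as in the first claim centralizes $\al^\vee$ for all long $\al$, and these cocharacters span $X_*(\ov T)_\bQ$. For the second claim we may assume that $R$ is local. An element of the centralizer then lies in $\ov T(R)$ by Lemma~\ref{lem:stab}(\ref{it:same}), and it is killed by every root.
\end{proof}

\subsection{Relations}

\begin{lemma}\label{lem:relations}
Let $X,Y,N$ be root vectors.
\begin{enumerate}
\item\label{it:commute} Suppose that $\exp(X)$ and $\exp(Y)$ commute and that $\exp(X)\exp(Y) \not\equiv 1 \bmod \fm$. Then $\kappa(X,Y) = 0$ and $[X,Y] = 0$.
\item\label{it:braid} Suppose that $a = \exp(X)$ and $b = \exp(-Y)$ satisfy $aba = bab$ and $a \not\equiv b \bmod \fm$. Then $\kappa(X,Y) = 1$.
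\item\label{it:heis} Suppose that $(\exp(X),\exp(Y)) = \exp(N)$, that $\exp(N)$ commutes with $\exp(Y)$, and that $\exp(N)\exp(Y)^2 \not\equiv 1 \bmod \fm$. Then $\kappa(X,Y) = 0$ and $[X,Y] = N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d = \kappa(X,Y)$. In (1) and (2), the condition modulo $\fm$ implies that $X+Y$ is unimodular. In (1) we have $F(X)Y = Y$ and $F(Y)X = X$, that is, $[X,Y] = dX$ and $[Y,X] = dY$. Hence $d(X+Y) = 0$, and both claims follow. In (2) the relation $bab^{-1} = a^{-1}ba$ gives $F(-Y)X = -F(-X)Y$, which expands to $(1-d)(X+Y) = 0$.\smallskip

For (3), let $Y' = F(X)Y = Y + [X,Y] - dX$. This is a root vector, and $\exp(Y') = \exp(Y)\exp(N)$. So (1) applies to $Y$ and $Y'$, and $Y+Y'$ is unimodular. We get $0 = \kappa(Y,Y') = -d^2$. By \eqref{eq:extremal} we have $[Y,[X,Y]] = 2dY$, so
\[
0 = [Y,Y'] = d(2Y + [X,Y]) = d(Y+Y').
\]
Thus $d = 0$.

Put $N' = [X,Y]$, so that $Y' = Y+N'$. We may assume $Y = e_\al$. Since $d = 0$, the vector $X$ has no component in $\fg_{-2}$, and hence $N' \in \fg_1 \oplus \fg_2$. In particular $[Y,N'] = 0$ and $\kappa(Y,N') = 0$. Expanding and using \eqref{eq:extremal}, we find $F(Y)F(N') = F(Y+N')$. But also $F(Y') = F(Y)F(N)$, so $F(N') = F(N)$. As $\ov G$ acts faithfully on $\fg$ and $\exp$ is injective, it is enough to show that $N'$ is a root vector.

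The vector $N'$ is unimodular because $F(N) \not\equiv 1 \bmod \fm$. Let $t$ be an indeterminate. Over $A[t^{\pm1}]$, the vector $tY + N' = tF(t^{-1}X)Y$ lies in the affine cone over $\ov G/P$. It therefore satisfies the equations of the cone over $A[t]$ as well. Setting $t = 0$ and applying Lemma~\ref{lem:stab}(\ref{it:line}) completes the proof.
\end{proof}

\section{From pointwise conjugacy to conjugacy}\label{s:pointwise}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:global}
Suppose that $G \not\cong \PGL_2$ or that $R$ is $2$-reduced. Let $\Gamma$ be a group with $E(R) \subset \Gamma \subset G(R)$, and let $\vp\colon \Gamma \to G(R)$ be a homomorphism such that $\vp(g)$ is $\ov G(R)$-conjugate to $g$ for every $g \in \Gamma$. Then there is $c \in \ov G(R)$ with $\vp(g) = cgc^{-1}$ for all $g \in \Gamma$.
\end{theorem}

Most of the work goes into a local statement.

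\begin{prop}\label{prop:local}
Suppose $\ell \geq 2$, and let $\iota\colon R \to A$ be a homomorphism to a local ring. For $g \in \wt E(R)$ let $\ov g$ be its image in $\ov G(A)$. Let $\rho\colon \wt E(R) \to \ov G(A)$ be a homomorphism such that $\rho(g)$ is conjugate to $\ov g$ in $\ov G(A)$ for every $g$. Then there is $c \in \ov G(A)$ with $\rho(g) = c\ov gc^{-1}$ for all $g$.
\end{prop}

\subsection{Reduction to a standard form}

Keep the hypotheses of Proposition~\ref{prop:local}. They are unchanged when $\rho$ is conjugated by an element of $\ov G(A)$, and we will do this freely.

\begin{lemma}\label{lem:standard}
After conjugation, there are a ring homomorphism $\sigma\colon R \to A$ and a pinned automorphism $\tau$ of $\wt G$ such that $\rho(g)$ is the image of $\tau(\sigma(g)) \in \wt G(A)$ for all $g \in \wt E(R)$.
\end{lemma}

We prove this in Sections~\ref{ss:nonC} and \ref{ss:C}. Let us first see why it suffices.

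\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $b \in R^\ell$. By Lemma~\ref{lem:section} there is $g \in \wt E(R)$ with $\chi(g) = b$. By hypothesis $\tau(\sigma(g)) = z\,h\iota(g)h^{-1}$ for some $z \in Z(A)$ and $h \in \ov G(A)$. Writing $\tau$ also for the induced permutation of the indices, we obtain
\[
\sigma(b_{\tau^{-1}(i)}) = \varpi_i(z)\,\iota(b_i) \qquad (1 \leq i \leq \ell).
\]
Taking for $b$ the $i$th standard basis vector shows that $\tau(i) = i$. Thus $\tau = 1$.

Choose $i,j$ with $\langle\al_i,\al_j^\vee\rangle = -1$. Then $\varpi_j$ is an integral combination of $\al_i$ and the $\varpi_m$ with $m \neq j$. Given $r \in R$, take $b_j = r$ and $b_m = 1$ for $m \neq j$. We get $\varpi_m(z) = 1$ for $m \neq j$. Since $\al_i(z) = 1$, also $\varpi_j(z) = 1$, and so $\sigma(r) = \iota(r)$.
\end{proof}

The ring homomorphism in Lemma~\ref{lem:standard} will come from the following standard observation.

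\begin{lemma}\label{lem:ring}
Let $\rho'\colon \wt E(R) \to \ov G(A)$ be a homomorphism with $\rho'(x_\beta(r)) = x_\beta(\sigma_\beta(r))$ for all $\beta$ and $r$. Suppose that $\sigma_{\pm\al_i}(1) = 1$ for all $i$. Then the maps $\sigma_\beta$ are all equal to one ring homomorphism.
\end{lemma}

\begin{proof}
Each $\sigma_\beta$ is additive. Since $\rho'(n_{\al_i}) = n_{\al_i}$, it depends only on the $W$-orbit of $\beta$. Choose $\al$ long and $\beta$ with $\langle\beta,\al^\vee\rangle = -1$, taking $\beta$ short if there are short roots. Comparing the $(\al+\beta)$-coordinates in \eqref{eq:comm} gives $\sigma_\beta(sr) = \sigma_\al(s)\sigma_\beta(r)$. Setting $r = 1$ gives $\sigma_\beta = \sigma_\al$, and this map is then multiplicative.
\end{proof}

\subsection{Groups not of type C}\label{ss:nonC}

\begin{proof}[Proof of Lemma~\ref{lem:standard} outside type C]
\textit{Step 1: long roots.} For $\beta$ long and $r \in R$ with $\iota(r) \in A^\times$, define a root vector $Y_\beta(r)$ by $\rho(x_\beta(r)) = \exp(Y_\beta(r))$. Put $Y_\beta = Y_\beta(1)$. Note that $\rho(g) \equiv 1 \bmod \fm$ if and only if $\ov g \equiv 1 \bmod \fm$, so the conditions modulo $\fm$ in Lemma~\ref{lem:relations} can be checked before applying $\rho$. That lemma gives $\kappa(Y_\al,Y_{-\al}) = 1$ for long $\al$. For long $\beta \neq \pm\al$ it gives
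\[
\kappa(Y_\al,Y_\beta(r)) = 0, \qquad
[Y_\al,Y_\beta(r)] = \begin{cases} 0 & \langle\beta,\al^\vee\rangle \geq 0,\\ \pm Y_{\al+\beta}(r) & \langle\beta,\al^\vee\rangle = -1.\end{cases}
\]

Put $\lambda_\al = \lambda_{Y_\al,Y_{-\al}}$. We claim that $Y_\beta(r)$ has weight $\langle\beta,\al^\vee\rangle$ for $\lambda_\al$ whenever $\beta \neq \pm\al$. It is orthogonal to $Y_{\pm\al}$, so it has no component of weight $\pm2$. If $\langle\beta,\al^\vee\rangle = 0$, then it is killed by $\ad Y_{\pm\al}$, so it has no component of weight $\pm1$ either. If $\langle\beta,\al^\vee\rangle = 1$, then $Y_\beta(r) = \pm[Y_\al,Y_{\beta-\al}(r)]$. Since $Y_{\beta-\al}(r)$ has no component of weight $-2$, this vector has only positive weights, so it has weight $1$. The remaining case is symmetric. For $r = 1$ the claim clearly holds for $\beta = \pm\al$ too.

Thus $\lambda_\al$ preserves the lines $AY_{\pm\beta}$, and so it centralizes $\lambda_\beta$. The $\lambda_\al$ therefore generate a split subtorus of $\ov G_A$. Maximal split subtori of a reductive group over a local ring are conjugate \cite[Exp.\ XXVI, 6.16]{SGA3}, so we may assume that all $\lambda_\al$ lie in $X_*(\ov T)$.

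For each long $\beta$, let $\pi(\beta)$ be a weight of $\ov T$ which occurs in $Y_\beta$. Then $\langle\pi(\beta),\lambda_\al\rangle = \langle\beta,\al^\vee\rangle$ for all long $\al,\beta$. This matrix has rank $\ell$, so the $\lambda_\al$ span $X_*(\ov T)_\bQ$, and $\pi(\beta)$ is the only weight occurring in $Y_\beta$. The $\ov T$-fixed points of $\ov G/P$ over $A/\fm$ are the long root lines, so $\pi(\beta)$ is a long root and $Y_\beta \in A^\times e_{\pi(\beta)}$. It follows that $\pi(-\beta) = -\pi(\beta)$ and $\lambda_\beta = \pi(\beta)^\vee$. Hence $\pi$ preserves the inner products of long roots, and it extends to an orthogonal transformation of $\bQ\Phi$ which permutes the long roots.

Every long root is a sum of two long roots, so the $\lambda_\al$ with $\al \neq \pm\beta$ already span $X_*(\ov T)_\bQ$. The claim now gives $Y_\beta(r) \in Ae_{\pi(\beta)}$. For any $r \in R$, one of $\iota(r)$ and $\iota(r-1)$ is a unit, so
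\[
\rho(x_\beta(r)) \in U_{\pi(\beta)}(A) \qquad (\beta \text{ long},\ r \in R).
\]

\textit{Step 2: short roots.} Let $\beta$ be short, so $\Phi$ is $\mathrm B_\ell$ ($\ell \geq 3$), $\mathrm F_4$, or $\mathrm G_2$. In each case the long roots orthogonal to $\beta$ span the hyperplane $\beta^\perp$. If $\al$ is long and $\langle\beta,\al^\vee\rangle \geq 0$, then $\rho(x_\beta(r))$ commutes with $\exp(Y_\al)$, so it fixes $e_{\pi(\al)}$ and lies in $P(\pi(\al)^\vee)$.

Taking $\al \perp \beta$ shows that $\rho(x_\beta(r))$ centralizes a subtorus of $\ov T$ of codimension $1$. The roots of the centralizer of this subtorus are those in $\bQ\pi(\beta)$. Taking one $\al$ with $\langle\beta,\al^\vee\rangle > 0$ now shows that $\rho(x_\beta(r))$ lies in $\ov TU_\gamma$ if some root $\gamma$ is a positive multiple of $\pi(\beta)$, and in $\ov T$ otherwise. The second case is impossible, because $\rho(x_\beta(1))$ is unipotent and nontrivial modulo $\fm$. Since neither $2$ nor $3$ is a rational square, $\gamma = \pi(\beta)$. Thus $\pi$ is an automorphism of $\Phi$. Of course this also holds if there are no short roots.

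Conjugating by a representative of an element of $W$, we may assume that $\pi$ is induced by a pinned automorphism $\tau$. Put $\rho' = \tau^{-1} \circ \rho$. For every root $\beta$ we can write
\[
\rho'(x_\beta(r)) = t_\beta(r)\,x_\beta(\sigma_\beta(r)),
\]
where $t_\beta\colon R \to \ov T(A)$ is a homomorphism, trivial for long $\beta$. For short $\beta$, both $\rho'(x_\beta(r))$ and $U_\beta$ fix $e_\al$ whenever $\al$ is long and $\langle\beta,\al^\vee\rangle \geq 0$. So every long root kills $t_\beta(r)$.

Apply $\rho'$ to \eqref{eq:comm} with $s = 1$ and $\beta$ short. All terms lie in a Borel subgroup containing $\ov T$, and we project to $\ov T$. Outside type $\mathrm G_2$ this gives $t_{\al+\beta} = 1$. In type $\mathrm G_2$ it gives $t_{\al+\beta}(\pm r)\,t_{\al+2\beta}(\pm r^2) = 1$, and comparing $r$ with $-r$ shows that $t_{\al+\beta}^2 = 1$. Also $t_{\al+\beta}^3 = 1$, because the long roots span a sublattice of index $3$. Every short root arises as such an $\al+\beta$, so all $t_\beta$ are trivial. Since $\rho(x_\beta(1)) \not\equiv 1 \bmod \fm$, each $\sigma_\beta(1)$ is a unit.\smallskip

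\textit{Step 3: normalization.} Conjugating by $\ov T(A)$, we may assume $\sigma_\beta(1) = 1$ for all simple $\beta$. Fix such a $\beta$, and put $v = \sigma_{-\beta}(1)$. For every long $\al$, both $n_\beta$ and $\rho'(n_\beta)$ carry $Ae_\al$ to $Ae_{s_\beta(\al)}$. By Corollary~\ref{cor:centralizer}, the element $\rho'(n_\beta) = x_\beta(1)x_{-\beta}(-v)x_\beta(1)$ therefore lies in $n_\beta\ov T(A)$. So does $x_\beta(v^{-1})x_{-\beta}(-v)x_\beta(v^{-1})$. Factorization in $U_\beta n_\beta\ov TU_\beta$ is unique, so $v = 1$. Lemma~\ref{lem:ring} now applies to $\rho'$.
\end{proof}

\subsection{Groups of type C}\label{ss:C}

\begin{proof}[Proof of Lemma~\ref{lem:standard} in type C]
Write $\wt G = \Sp(V,\omega)$, where $V$ has a symplectic $\bZ$-basis $v_{\pm1},\dots,v_{\pm\ell}$ with $\omega(v_i,v_{-i}) = 1$ for $i > 0$. Then $\ov G(A) = \GSp(V_A)/A^\times$, and $\kappa$ is the trace form. For $v \in V_A$ put $e_v = \omega(v,\cdot)v$. The root vectors are the unit multiples of the $e_v$ with $v$ unimodular, and
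\[
\kappa(e_v,e_w) = -\omega(v,w)^2, \qquad [e_v,e_w] = \omega(v,w)\bigl(\omega(w,\cdot)v + \omega(v,\cdot)w\bigr).
\]
For primitive $v \in V$, let $T_v = 1+e_v \in \wt E(\bZ)$, and write $\rho(T_v) = \exp(u_ve_{v'})$ with $u_v \in A^\times$ and $v' \in V_A$.

Let $v,w$ be part of a basis of $V$. If $\omega(v,w) = \pm1$, then $T_v$ and $T_w$ satisfy the braid relation, so Lemma~\ref{lem:relations}(\ref{it:braid}) gives
\begin{equation}\label{eq:sp}
u_vu_w\,\omega(v',w')^2 = 1.
\end{equation}
If $\omega(v,w) = 0$, then $T_vT_w$ is unipotent and $T_vT_w - 1$ has rank $2$ modulo $\fm$. Hence $v'$ and $w'$ are independent modulo $\fm$, and Lemma~\ref{lem:relations}(\ref{it:commute}) gives $\omega(v',w') = 0$.

It follows that the $v'_{\pm i}$ are unit multiples of the members of a symplectic basis. After conjugation we may assume $v'_{\pm i} = v_{\pm i}$. Let $w_i = v_i+v_{i+1}$ for $1 \leq i < \ell$. The same relations show that $w_i' = a_iv_i + b_iv_{i+1}$ with $a_i,b_i \in A^\times$. Conjugating by a diagonal symplectic matrix, and absorbing scalars in the units $u_v$, we may assume $w_i' = w_i$. By \eqref{eq:sp}, the units $u_{v_i}$, $u_{w_i}$, and $u_{v_{-i}}^{-1}$ ($i > 0$) are now all equal. Conjugating by a similitude which fixes the $v_i$ and scales the $v_{-i}$, we may assume that they equal $1$.

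Thus $\rho(g) = \ov g$ for $g$ in the group generated by the $T_{v_{\pm i}}$ and $T_{w_i}$. In the usual coordinates on $\Phi$, this group contains $x_{\pm2\eps_i}(1)$ and $T_{w_i}T_{v_i}^{-1}T_{v_{i+1}}^{-1} = x_{\eps_i+\eps_{i+1}}(\pm1)$. Conjugating by the $n_{2\eps_j}$, we see that it contains all $x_{\pm\al_i}(1)$. So it is the image of $\wt E(\bZ)$.

Let $r \in R$, and lift $\rho(x_{2\eps_1}(r))$ to $h \in \GSp(V_A)$. For primitive $w \in v_1^\perp \subset V$, the element $x_{2\eps_1}(r)$ commutes with $T_w$, so $h$ fixes $e_w$ and preserves $Aw$. Applying this to a basis of $v_1^\perp$ and to the sums of two of its members, we find that $h$ is scalar on $v_1^\perp \otimes A$. We may take the scalar to be $1$. As $v_{\pm2} \in v_1^\perp$, the map $h$ is then symplectic, and so $h = x_{2\eps_1}(\sigma(r))$ for some $\sigma(r) \in A$.

Conjugating by $\wt E(\bZ)$ gives $\rho(x_\al(r)) = x_\al(\sigma(r))$ for all long $\al$. The second line of \eqref{eq:comm}, with the short root parameter equal to $1$, gives the same for short roots. We conclude by Lemma~\ref{lem:ring}.
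\end{proof}

\subsection{Passage to an arbitrary ring}

\begin{proof}[Proof of Theorem~\ref{thm:global} when $\ell \geq 2$]
Let $\rho\colon \wt E(R) \to \ov G(R)$ be the homomorphism induced by $\vp$. For each prime $\fp$, Proposition~\ref{prop:local} provides a conjugating element $c_\fp \in \ov G(R_\fp)$. It spreads out to a solution of the finitely many equations $\rho(x_\beta(1)) = cx_\beta(1)c^{-1}$ on a neighborhood of $\fp$. By Corollary~\ref{cor:centralizer}, these equations have at most one solution over any $R$-algebra. So the local solutions glue to an element $c \in \ov G(R)$ which induces every $c_\fp$.

Conjugating $\vp$ by $c^{-1}$, we may assume that $\vp(g)$ and $g$ have the same image in $\ov G(R)$ for $g \in E(R)$. For arbitrary $g \in \Gamma$, normality of $E(R)$ then shows that the image of $g^{-1}\vp(g)$ centralizes $\ov E(R)$. By Corollary~\ref{cor:centralizer} we have $\vp(g) = z(g)g$ for a homomorphism $z\colon \Gamma \to Z(G)(R)$. It remains to show that $z$ is trivial, and we may check this in $A = R_\fp$. We may also assume $Z(G) \neq 1$, so that $\Phi \neq \mathrm G_2$.

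Let $\al$ be long. If $r \in R$ is a unit in $A$, then $z(x_\al(r)) = 1$ by Lemma~\ref{lem:stab}(\ref{it:same}). By additivity this holds for all $r$. The second line of \eqref{eq:comm} then shows that $z$ is trivial on all of $E(R)$.

Every nontrivial character $\nu$ of $Z(G)$ is the central character of a minuscule representation $V$ of $G$ over $\bZ$. We claim that $E(\bZ)$ spans $\End(V)$. Its span is a ring which contains each $e_\beta = x_\beta(1)-1$. So it contains $e_\beta e_{-\beta}$, which is the projection onto the weights $\eta$ with $\langle\eta,\beta^\vee\rangle = 1$. These projections separate the weights, and the $n_\beta$ permute the weight lines transitively. This proves the claim.

Given $g \in \Gamma$, it follows that $\tr_V(g\gamma) \in A^\times$ for some $\gamma \in E(\bZ)$. Since $\vp(g\gamma) = z(g)g\gamma$ has the same trace as $g\gamma$, we get $\nu(z(g)) = 1$. As $\nu$ was arbitrary, $z(g) = 1$.
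\end{proof}

\subsection{Rank one}

We write $x_\pm$ for the two root groups of $\SL_2$. The next lemma is a form of the usual argument that traces determine an absolutely irreducible representation.

\begin{lemma}\label{lem:trace}
Let $\rho_1,\rho_2$ be homomorphisms from a group to $\SL_2(R)$ with $\tr\rho_1 = \tr\rho_2$. If the image of $\rho_1$ contains $x_\pm(1)$, then $\rho_1$ and $\rho_2$ are conjugate under $\PGL_2(R)$.
\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_4$ whose images under $\rho_1$ are $1$, $x_+(1)$, $x_-(1)$, $x_+(1)x_-(1)$. These matrices form a basis of $\Mat_2(R)$, on which the trace form is perfect. The $\rho_2(g_i)$ have the same Gram matrix, so there is an isometry $\Lambda$ with $\Lambda\rho_1(g_i) = \rho_2(g_i)$. Pairing with the $\rho_2(g_i)$ shows that $\Lambda\rho_1(g) = \rho_2(g)$ for all $g$. So $\Lambda$ is an algebra automorphism of $\Mat_2(R)$, that is, an element of $\PGL_2(R)$.
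\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global} when $\ell = 1$]
For $G = \SL_2$ this is Lemma~\ref{lem:trace}, so let $G = \PGL_2$ and let $R$ be $2$-reduced. The matrices $a = x_+(1)$ and $b = x_+(1)x_-(-1)$ generate $\SL_2(\bZ)$, and $a$, $b$, $ba$ have traces $2$, $1$, $0$. Lift $\vp(a)$ and $\vp(b)$ to $\PGL_2(R)$-conjugates $a',b' \in \SL_2(R)$ of $a,b$. Then $b'a'$ is a scalar multiple of a conjugate of $ba$, so it has trace $0$. By the Fricke identities, every word in $a',b'$ has the same trace as the corresponding word in $a,b$. Applying Lemma~\ref{lem:trace} to the free group on two letters, we may assume that $\vp$ is the identity on the image of $\SL_2(\bZ)$.

Let $g \in \Gamma$. We check that $\vp(g) = g$ over each local ring $A$ of Lemma~\ref{lem:2red}. Lift $g$ to $g_1 \in \GL_2(A)$, and lift $\vp(g)$ to a conjugate $g_2$ of $g_1$. Put $f_i(X) = \tr(g_iX)$. For $\gamma \in \SL_2(\bZ)$, the matrix $g_2\gamma$ is conjugate to a scalar multiple of $g_1\gamma$. Comparing determinants shows that the scalar is $\pm1$, so $f_2(\gamma) = \pm f_1(\gamma)$. If $A$ is a field of characteristic $2$, then $f_2 = f_1$ and $g_2 = g_1$.

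Otherwise $1/2 \in A$. The quadratic form $q = (f_2-f_1)(f_2+f_1)$ vanishes on $\SL_2(\bZ)$. The polynomial $q(x_+(t_1)x_-(t_2)x_+(t_3)x_-(t_4))$ has degree at most $2$ in each variable and vanishes on $\{0,\pm1\}^4$, so it is zero. Every matrix of determinant $1$ over a local ring is such a product. Thus $q$ vanishes on the scheme $\SL_{2,A}$, hence on $\GL_{2,A}$ by homogeneity, and so $q = 0$. Since $2f_1$ is unimodular, one factor of $q$ is unimodular, and the other must vanish. So $g_2 = \pm g_1$.
\end{proof}

\section{The conjugating element}\label{s:inner}

\subsection{The stabilizer of a regular unipotent element}

We will use the following case of a theorem of Cotner.

\begin{theorem}[{\cite[Thm.\ 1.2(1)]{Cot1}}]\label{thm:cotner}
Let $H$ be a simply connected semisimple group scheme over a scheme $S$, and let $h \in H(S)$ be regular in every fiber. Then $Z_H(h)$ is flat and $Z_H(h)/Z(H)$ is smooth over $S$.
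\end{theorem}

By Lemma~\ref{lem:section} there is a unique $u \in s(\bZ^\ell)$ with $\chi(u) = \chi(1)$. It lies in $\wt E(\bZ)$ and is regular in every fiber. It is also unipotent in every fiber, by \cite[Cor.\ 6.7]{SteReg}.\smallskip

Define a homomorphism $\delta\colon Z \to \ov T$ as follows. If $z = \prod_i \al_i^\vee(z_i)$, then
\[
\al_i(\delta(z)) = z_i^{-1} \quad (i \in I_+), \qquad \al_i(\delta(z)) = z_i \quad (i \in I_-).
\]
We write $z_\pm = \prod_{i \in I_\pm}\al_i^\vee(z_i)$, so that $z = z_+z_-$.

\begin{prop}\label{prop:regular}
Let $R$ be a ring, and suppose that $c \in \ov G(R)$ satisfies $cuc^{-1} = zu$ for some $z \in Z(R)$. Then $c \in \delta(z)\ov E(R)$, and $z$ is trivial in every residue field of $R$.
\end{prop}

\begin{proof}
The second claim follows from the uniqueness of the Jordan decomposition.

Suppose first that $z = 1$. The stabilizer $C$ of $u$ in $\ov G$ is $Z_{\wt G}(u)/Z$, which is flat over $\bZ$ by Theorem~\ref{thm:cotner}. Let $\ov U \subset \ov G$ be the product of the positive root groups. There is $\gamma \in \ov E(\bZ)$ such that $\gamma\ov U_\bQ\gamma^{-1}$ contains the image of $u$. In characteristic $0$, the centralizer of a regular unipotent element of an adjoint group lies in the unipotent radical of the Borel subgroup containing that element. So $C_\bQ \subset \gamma\ov U_\bQ\gamma^{-1}$, and by flatness $C \subset \gamma\ov U\gamma^{-1}$. In particular $C(R) \subset \ov E(R)$.

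In general, put $t = \delta(z)$ and $w_\pm = \prod_{i \in I_\pm}n_{\al_i}$. Since $tn_\al t^{-1} = \al^\vee(\al(t))n_\al$, we have
\[
tw_+t^{-1} = z_+^{-1}w_+ = w_+z_+, \qquad tw_-t^{-1} = z_-w_-.
\]
Now $s(R^\ell) = U_+w_+U_-w_-$, where $U_\pm = \prod_{i \in I_\pm}U_{\al_i}(R)$. These two groups are normalized by $\ov T(R)$, so $tut^{-1} = zu'$ for some $u' \in s(R^\ell)$. The hypothesis on $c$ gives $\chi(zu) = \chi(u) = \chi(zu')$. Thus $\chi(u') = \chi(u)$, and $u' = u$ by Lemma~\ref{lem:section}. So $t^{-1}c$ fixes $u$, and it lies in $\ov E(R)$ by the previous paragraph.
\end{proof}

\begin{lemma}\label{lem:delta}
Let $z \in Z(R)$.
\begin{enumerate}
\item\label{it:square} We have $\delta(z)^2 \in \ov E(R)$.
\item\label{it:lift} If $z \in \mu(R)$, then $\delta(z)$ lies in the image of $T(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i \in I_-$ we have $\al_i(z_-) = z_i^2$. For $i \in I_+$ we have $\al_i(z_-) = \al_i(z_+)^{-1} = z_i^{-2}$. So $\delta(z)^2$ is the image of $z_- \in \wt T(R)$, which proves (1).\smallskip

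Part (2) is clear if $\mu = 1$ or $\mu = Z$. This leaves two cases.

Suppose $G = \SL_n/\mu_d$, and let $z$ be the scalar $\zeta \in \mu_d(R)$, so that $z_i = \zeta^i$. Then $\delta(z)$ is represented by the diagonal matrix $t$ with last entry $1$, for which
\[
\det t = \prod_{i=1}^{n-1}\al_i(\delta(z))^i = \zeta^{\pm\sum_i(-1)^ii^2} = \zeta^{\pm n(n-1)/2}.
\]
This equals $a^{n/d}$, where $a = 1$ if $d$ is odd and $a = \zeta^{\pm d(n-1)/2}$ if $d$ is even. Over the $\mu_d$-torsor $\Spec R[b]/(b^d-a)$, the matrix $b^{-1}t$ has determinant $1$. Its image in $G$ descends to the required point of $T(R)$.

Suppose that $G$ has type $\mathrm D_\ell$ and $\mu$ has order $2$. Then $X_*(T) = \bZ\Phi^\vee + \bZ y$ for a minuscule coweight $y$. Write $2y = \sum_i m_i\al_i^\vee$. We have $z = (2y)(\zeta)$ for some $\zeta \in \mu_2(R)$, so $\delta(z) = y'(\zeta)$, where $y'$ is the sum of the fundamental coweights $\varpi_i^\vee$ with $m_i$ odd. It suffices to show that $y' \in X_*(T)$. We use the standard numbering, with $\al_{\ell-1}$ and $\al_\ell$ at the fork.

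If $y = \varpi_1^\vee$, then $(m_i) = (2,\dots,2,1,1)$, and $y' = \varpi_{\ell-1}^\vee+\varpi_\ell^\vee$ lies in $\bZ^\ell = X_*(T)$. Otherwise $\ell$ is even, and by symmetry we may assume $y = \varpi_\ell^\vee$. Then $(m_i) = (1,2,\dots,\ell-2,\ell/2-1,\ell/2)$. Modulo $\bZ\Phi^\vee$, each $\varpi_i^\vee$ with $i \leq \ell-3$ odd is congruent to $\varpi_1^\vee$, which has order $2$. So $y' \equiv \varpi_\ell^\vee$ if $\ell/2$ is odd, and $y' \equiv \varpi_1^\vee+\varpi_{\ell-1}^\vee \equiv \varpi_\ell^\vee$ if $\ell/2$ is even.
\end{proof}

\subsection{The main theorem}

The following statement contains Theorems~\ref{thm:intro-1} and \ref{thm:intro-2}.

\begin{theorem}\label{thm:main}
Suppose that $G \not\cong \PGL_2$ or that $R$ is $2$-reduced, and let $\Gamma$ be a group with $E(R) \subset \Gamma \subset G(R)$. Every class-preserving endomorphism $\vp$ of $\Gamma$ is an automorphism, and up to an inner automorphism it is conjugation by $\delta(z)$ for some $z \in \mu(R)$. Its square is inner. Moreover, $\vp$ is inner in each of the following cases.
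\begin{enumerate}
\item $\Gamma = G(R)$.
\item $\mu$ has odd order.
\item $R$ is $2$-reduced.
\end{enumerate}
\end{theorem}

\begin{proof}
Composing with an inner automorphism, we may assume that $\vp$ fixes the image of $u$ in $\Gamma$. By Theorem~\ref{thm:global}, $\vp$ is conjugation by some $c \in \ov G(R)$. Then $cuc^{-1} = zu$ in $\wt G(R)$ for some $z \in \mu(R)$. By Proposition~\ref{prop:regular}, after composing with a further inner automorphism we may assume $c = \delta(z)$. Now $\vp^2$ is inner by Lemma~\ref{lem:delta}(\ref{it:square}). In particular $\vp$ is bijective.

Case (1) follows from Lemma~\ref{lem:delta}(\ref{it:lift}). If $z$ has odd order, then $\delta(z)$ is a power of $\delta(z)^2$, so $\vp$ is inner. This covers case (2). In case (3), let $z_2$ be the $2$-primary part of $z$. By Proposition~\ref{prop:regular} it is trivial in every residue field. It is then also trivial over every local $R$-algebra containing $1/2$, because the $2$-primary part of $\mu$ is \'etale there. So $z_2 = 1$ by Lemma~\ref{lem:2red}, and again $z$ has odd order.
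\end{proof}

\section{Counterexamples}\label{s:counter}

\subsection{The group \texorpdfstring{$\PGL_2$}{PGL2}}

Let $K = \bF_2(t)$, and let $R = \bF_2[t]+\eps K \subset K[\eps]/(\eps^2)$. Writing $a'$ for the derivative of $a$, define a ring automorphism of $R$ by $\sigma(a+\eps b) = a+\eps(b+a')$.

\begin{prop}\label{prop:pgl2}
The automorphism of $\PGL_2(R)$ induced by $\sigma$ is class-preserving and not inner.
\end{prop}

\begin{proof}
The Picard group of $R$ is trivial and $\bF_2[t]^\times = 1$. So every element of $\PGL_2(R)$ is represented by a matrix $(1+\eps Y)g$ with $Y \in \Mat_2(K)$ and $g \in \SL_2(\bF_2[t])$. Its image under $\sigma$ is $(1+\eps Y)(g+\eps g')$. If $g' = [X,g]+\lambda g$ for some $X \in \Mat_2(K)$ and $\lambda \in K$, then $1+\eps X$ conjugates the first element to the second in $\PGL_2(R)$.

Such $X$ and $\lambda$ clearly exist if $g = 1$. Otherwise $g$ is not scalar, and the image of $\ad g$ is the orthogonal complement of $1$ and $g^{-1}$ for the trace form. For every $\lambda$ we have $\tr(g^{-1}(g'-\lambda g)) = (\det g)' - 2\lambda = 0$. Also $\tr(g'-\lambda g) = (\tr g)' - \lambda\tr g$ vanishes for a suitable $\lambda$, whether or not $\tr g = 0$. So $\sigma$ is class-preserving.

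Suppose that $\sigma$ is conjugation by $c$. Modulo $\eps$, the element $c$ centralizes $x_\pm(1)$ in $\PGL_2(K)$, so it is trivial. Thus $c = 1+\eps X$ for some $X = (X_{ij})$. Comparing the upper right entries of $g'g^{-1}$ and $X - gXg^{-1}$ for $g = x_+(a)$ gives
\[
a' = (X_{11}-X_{22})a + X_{21}a^2 \qquad (a \in \bF_2[t]).
\]
The cases $a = 1$ and $a = t^2$ force both coefficients to vanish. The case $a = t$ is then a contradiction.
\end{proof}

\subsection{Elementary adjoint groups}

\begin{prop}\label{prop:elementary}
Let $\Phi$ be $\mathrm A_{4m+1}$ ($m \geq 1$) or $\mathrm E_7$, let $k$ be a field of characteristic $2$, and let $R = k[\eps]/(\eps^2)$. Then $\Out_c(\ov E(R)) \neq 1$.
\end{prop}

\begin{proof}
Let $\ov\fg = \Lie\ov G$. Since $\Phi$ is simply laced, $\kappa$ extends to a perfect invariant pairing $\ov\fg \times \fg \to \bZ$, and $q(v) = \kappa(v,v)/2$ is an invariant integral quadratic form on $\fg$. The group $\ov\fg/\fg$ is cyclic, and its element of order $2$ is represented by a minuscule coweight $y$. Thus the kernel of the natural map $j\colon \fg_k \to \ov\fg_k$ is spanned by the reduction $H$ of $2y \in \fg$. The vector $H$ spans the radical of $\kappa$ on $\fg_k$, and $j(\fg_k) = H^\perp$. We have $q(2y) = 2m+1$ in type $\mathrm A_{4m+1}$ and $q(2y) = 3$ in type $\mathrm E_7$. So $q(H) = 1$.

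Choose $X \in \ov\fg_k$ outside $j(\fg_k)$, and let $c = 1+\eps X \in \ov G(R)$. Let $g \in \ov E(R)$ have reduction $g_0 \in \ov G(k)$. There is no $v \in \fg_k$ with $g_0v = v+H$, since this would give $q(v) = q(v+H) = q(v)+1$. By duality, there is a $g_0$-fixed vector $X_0 \in \ov\fg_k$ which is not orthogonal to $H$. After scaling it, we have $X - X_0 \in j(\fg_k)$.

Now $1+\eps X_0$ commutes with $g$. The element $1+\eps(X-X_0)$ lies in $\ov E(R)$, being a product of root elements and the image of a point of $\wt T(R)$. So conjugation by $c$ is a class-preserving automorphism of $\ov E(R)$. If it were inner, Corollary~\ref{cor:centralizer} would give $c \in \ov E(R)$. But a lift of $c$ to $\wt G(R)$ would lie in $Z(k)(1+\eps\fg_k)$, which contradicts the choice of $X$.
\end{proof}

\begin{remark}
If $k$ is finite, these are finite groups. For the same rings, $\wt G(R)$ and $\ov G(R)$ are Sha-rigid by Theorem~\ref{thm:main}, although the image $\ov E(R)$ of the first group in the second is not.
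\end{remark}

\subsection{Non-split groups}

The field in the next proposition is a tower of function fields, a technique due to Merkurjev \cite{Mer}.

\begin{prop}\label{prop:nonsplit}
Let $k_0$ be an algebraically closed field of characteristic $0$. There are a field $K \supset k_0$ and a quaternion division algebra $D$ over $K$ such that $\Out_c(\SL_m(D)) \neq 1$ for all $m \geq 1$.
\end{prop}

\begin{proof}
Let $k_1 = k_0(a,b,\lambda)$ be a rational function field. Call an extension $k/k_1$ \textit{admissible} if $\lambda$ is not a square in $k$ and the quaternion algebra $(a,b)$ does not split over $k' = k(\sqrt\lambda)$. The field $k_1$ is admissible, and so is any directed union of admissible fields. If $k$ is admissible and $X$ is a smooth geometrically integral $k$-variety with $X(k') \neq \emptyset$, then $k(X)$ is admissible. Indeed, $k$ is algebraically closed in $k(X)$, and the Brauer group of $k'$ injects into that of $k'(X)$ because $X$ has a smooth $k'$-point.

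Adjoin the function fields of all such varieties one after another, and repeat this countably many times. We obtain an admissible field $K$ such that every smooth geometrically integral $K$-variety with a $K(\sqrt\lambda)$-point has a $K$-point. Let $D = (a,b)_K$. The quadric $\{\Nrd = \lambda\}$ in $D$ contains the scalar $\sqrt\lambda$, so it has a $K$-point $d$. Let $c = \mathrm{diag}(d,\dots,d) \in \GL_m(D)$. Then $\Nrd c = \lambda^m$.

Let $g \in \SL_m(D)$. Regard $g$ as a $2m \times 2m$ matrix over $\ov K$, and let $e$ be the greatest common divisor of the sizes of its Jordan blocks. The nilpotent part of $g$ lies in $\Mat_m(D)$, and $D$ is a division algebra, so all its powers have even rank. Thus the number of Jordan blocks of each size is even, and $e$ divides $m$.

Let $C$ be the centralizer of $g$ in the algebraic group $\GL_m(D)$. Over $\ov K$ it is an extension of a product of general linear groups by a connected unipotent group, with one factor for each eigenvalue and block size. On the factor belonging to block size $j$, the reduced norm is $\det^j$. So $\Nrd|_C = \nu^e$ for a unique character $\nu$, which is defined over $K$ and has connected kernel. The variety $\nu^{-1}(\lambda^{m/e})$ is therefore smooth and geometrically integral. It contains the scalar $\sqrt\lambda$, so it has a $K$-point $h$. Then $ch^{-1} \in \SL_m(D)$ conjugates $g$ to $cgc^{-1}$. Hence conjugation by $c$ is class-preserving.

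The group $\SL_m(D)$ spans $\Mat_m(D)$, so if this automorphism were inner we would have $c \in K^\times\SL_m(D)$. Then $\lambda^m$ would be a $2m$th power. Since $K$ contains all roots of unity, $\lambda$ would be a square, a contradiction.
\end{proof}

\end{document}
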